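\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\begin{document}

\title{Degree and genus of space curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halphen's problem asks for the pairs $(d,g)$ that occur as degree and genus of a smooth curve in projective three-space. Gruson and Peskine solved it over the complex numbers. We show that every pair on their list occurs over every field, in particular over $\F_2$, as soon as $d$ exceeds an absolute constant. The proof rests on two closed point sieves which are uniform in the ground field, one for smooth curves on a cubic surface and one for embeddings of a curve into $\PP^3$.
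\end{abstract}

\maketitle

\section{Introduction}

By a \emph{curve} over a field $K$ we mean a smooth, projective, geometrically connected $K$-scheme of dimension one.

\begin{question}
For which integers $d\geq 1$ and $g\geq 0$ does $\PP^3_K$ contain a curve of degree $d$ and genus $g$?
\end{question}

For $K=\mathbb C$ the answer was stated by Halphen \cite{Halphen} in 1882 and proved a century later by Gruson and Peskine \cite{GP}. Call $(d,g)$ \emph{admissible} if one of the following holds:
\begin{enumerate}[(a)]
\item $g=(d-1)(d-2)/2$;
\item $d=a+b$ and $g=(a-1)(b-1)$ for some integers $a,b\geq 1$;
\item $0\leq g\leq d(d-3)/6+1$.
\end{enumerate}
Then a complex space curve of degree $d$ and genus $g$ exists if and only if $(d,g)$ is admissible. Algebraically closed fields of positive characteristic are treated in \cite{Bourbaki}, and Mori \cite{Mori} gave a different construction on smooth quartic surfaces.

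These constructions do not work over a given finite field. Gruson and Peskine use two blow-ups of the plane. The first is in six points in general position, and $\PP^2(\F_2)$ has no such six points. The second is in nine points of a plane cubic which are independent in its Picard group, and this is impossible over any finite field. Mori needs infinitely many different quartics. Finally, all these arguments choose general members of linear systems, and over a finite field a dense open set may have no rational point. We prove that the existence theorem holds nevertheless, apart from at most finitely many pairs.

\begin{theorem}\label{T:main}
There is an absolute constant $d_0$ with the following property. For every field $K$ and every admissible pair $(d,g)$ with $d\geq d_0$, there is a curve $C\subseteq\PP^3_K$ of degree $d$ and genus $g$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
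\item To our knowledge, the theorem was not known for any single finite field, even with $d_0$ allowed to depend on the field. The essential case is (c).
\item We do not settle the finitely many admissible pairs with $d<d_0$, and we know of no exception among them. The constant is effective, but the value given by the proof is very large.
\item The Bertini theorems of Poonen \cite{Poonen}, Gabber \cite{Gabber} and Erman--Wood \cite{EW} concern divisor classes tending to infinity along a fixed ray. The error term of Bucur and Kedlaya \cite{BK} deteriorates as the characteristic grows. We need a statement in which both the direction of the class and the field vary, see Theorem~\ref{T:smooth}.
\item A Whitney embedding theorem over finite fields is due to Nguyen \cite{Nguyen}; see also \cite{Sieve}. We need in addition to prescribe the degree, in a range where it is much smaller than the genus, see Theorem~\ref{T:embed}.
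\end{enumerate}
\end{remark}

If $g$ is large compared to $d$, we follow \cite{GP} and look for the curve on a cubic surface. We use only divisor classes which are available over every field, and find a smooth member by Poonen's closed point sieve. For smaller $g$ we replace the second surface of \cite{GP} by a re-embedding. We first construct a curve of genus $g$ and degree about $3\sqrt g$ on the cubic, with few points over every extension field. A second sieve, running over pairs of points, then embeds it with degree exactly $d$.

Section~\ref{S:surfaces} contains the surfaces and the divisor classes. In Section~\ref{S:conditions} we estimate the number of conditions imposed by a closed point. The two sieves are carried out in Sections~\ref{S:smooth} and~\ref{S:embed}, and the latter ends with the proof of Theorem~\ref{T:main}. Section~\ref{S:applications} records two consequences.

\section{Surfaces of degree at most three}\label{S:surfaces}

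It suffices to prove Theorem~\ref{T:main} for prime fields. From now on $K$ is either $\mathbb Q$ or a finite field $\F_q$, and $p\geq 0$ is its characteristic.

\subsection{Planes and quadrics}

Cases (a) and (b) can be handled by explicit equations. The plane curve below for $p\mid d$ is of a type going back to Gabber.

\begin{lemma}\label{L:quadric}
For all $d\geq 1$ there is a plane curve of degree $d$ over $K$. For all $a,b\geq 1$ there is a curve of bidegree $(a,b)$ on $\PP^1_K\times\PP^1_K\subseteq\PP^3_K$ having a $K$-rational point.
\end{lemma}

\begin{proof}
Ample divisors on a smooth projective surface are geometrically connected, so only smoothness has to be checked. In the plane, take the Fermat curve if $p\nmid d$, and $x^d+xy^{d-1}+yz^{d-1}=0$ if $p\mid d$. At a singular point of the latter, the $x$-derivative gives $y=0$, the equation gives $x=0$, and the $y$-derivative gives $z=0$.

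For the quadric, choose coprime squarefree forms $U,V\in K[x_0,x_1]$ of degree $b$ with $x_0\mid U$. For $b=1$ take $x_0$ and $x_1$. For $b\geq 2$ let $V$ be irreducible and let $U$ be the product of $x_0$ and a different irreducible form. Put $\varphi=y_1^a$ if $p\nmid a$ and $\varphi=y_1^a+y_0^{a-1}y_1$ if $p\mid a$, and consider
$$U(x_0,x_1)\,\varphi(y_0,y_1)+V(x_0,x_1)\,y_0^a=0.$$
This divisor contains the point $x_0=y_0=0$. It is smooth along $y_0=0$ because $U$ is squarefree. At its points with $y_0=1$ we have $U\neq 0$, so the $y_1$-derivative can vanish only if $p\nmid a$ and $y_1=0$. There it is smooth because $V$ is squarefree.
\end{proof}

\subsection{A cubic surface}

Choose $u$ of degree two over $K$ with $u^2\notin K$. One can take $1+\sqrt2$ over $\mathbb Q$, and a generator of $\F_{q^2}^\times$ over $\F_q$. Let $P_1,P_2,P_3$ be the coordinate points of $\PP^2$, let $P_4=(1:1:1)$ and $P_5=(1:u:1+u)$, and let $P_6$ be the conjugate of $P_5$.

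\begin{lemma}
No three of $P_1,\dots,P_6$ are collinear, and the six points do not lie on a conic.
\end{lemma}

\begin{proof}
Clearly no three of $P_1,\dots,P_4$ are collinear. Any other triple contains two rational points or both $P_5$ and $P_6$, so a line through it is defined over $K$. The only such line through $P_5$ or $P_6$ is $x+y=z$, and it misses $P_1,\dots,P_4$.

If the six points were on a conic, they would be on one defined over $K$. Its equation would be $ayz+bxz+cxy=0$ with $a+b+c=0$. Evaluation at $P_5$ gives $au^2+b=0$, whence $a=b=c=0$.
\end{proof}

The blow-up of these points is therefore a smooth cubic surface $S\subseteq\PP^3_K$. We refer to \cite[\S V.4]{Hartshorne} for its geometry. Let $\ell$ be the pull-back of a line, let $E_1,\dots,E_6$ be the exceptional curves, and let $H=3\ell-\sum E_i$ be the hyperplane class. A class $D=a\ell-\sum m_iE_i$ with $m_5=m_6$ is the class of a divisor defined over $K$. Its degree is $D\cdot H$, and its arithmetic genus $g$ is given by $2g-2=D^2-D\cdot H$. For $K=\F_q$ we have
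\begin{equation}\label{E:points}
\#S(\F_{q^r})\leq q^{2r}+7q^r+1\leq 5q^{2r}.
\end{equation}

\begin{definition}
Let $\mu(D)$ be the minimum of $D\cdot\Lambda$, where $\Lambda$ runs through the $27$ lines of $S_{\overline K}$. A line bundle $L$ on a projective $K$-scheme $X$ is \emph{$n$-very ample} if its sections over $\overline K$ surject onto $H^0(Z,L|_Z)$ for every subscheme $Z\subseteq X_{\overline K}$ of length at most $n+1$.
\end{definition}

Note that an $n$-very ample bundle remains so after restriction to a closed subscheme.

\begin{lemma}\label{L:mu}
\begin{enumerate}[\normalfont (1)]
\item If $\mu(D)>n\geq 0$, then $D-nH$ is very ample and $D$ is $n$-very ample.
\item If $\Gamma$ is an effective divisor, then $\mu(D-\Gamma)\geq\mu(D)-\Gamma\cdot H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class which is positive on all $27$ lines is very ample \cite[Theorem~V.4.11]{Hartshorne}. The bundle $\OO_{\PP^3}(n)$ is $n$-very ample \cite[Lemma~2.1]{Poonen}. Multiplying its sections by a section of $D-nH$ with no zero on $Z$ proves (1). For (2), note that $|H-\Lambda|$ is a base point free pencil of conics, so that $\Gamma\cdot\Lambda\leq\Gamma\cdot H$.
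\end{proof}

\subsection{Classes of given degree and genus}

Gruson and Peskine reduce the search for a class to the representation of an integer by five squares. We use the same reduction, but two of the squares must now be equal. We also arrange that two others are consecutive, which will later allow us to adjust the degree of a line bundle.

\begin{lemma}\label{L:classes}
Let $d$ be sufficiently large and let $3d^{9/10}\cdot d\leq g\leq d(d-3)/6+1$. Then there is a divisor $D$ on $S$, defined over $K$, of degree $d$ and arithmetic genus $g$, with
$$\mu(D)>2\lceil d^{9/10}\rceil.$$
If $2g-2+d<\lfloor d^2/3\rfloor$, one can achieve in addition that $D\cdot(E_2-E_3)=1$.
\end{lemma}

\begin{proof}
Put $T=2g-2+d$ and $Q(s)=2sd-3s^2$. The upper bound on $g$ says that $T\leq\lfloor d^2/3\rfloor=Q(s_0)$, where $s_0$ is the integer nearest to $d/3$. If equality holds, put $s=s_0$ and $w_2=\dots=w_6=0$.

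Otherwise let $s$ be the least positive integer with $Q(s)>T$. Then $s\leq s_0$, and $N=Q(s)-T$ satisfies $1\leq N\leq Q(s)-Q(s-1)\leq 2d$. By the three squares theorem, $4N-2=\alpha^2+\beta^2+4y^2$ with $\alpha,\beta$ odd. One of the integers $(\alpha\pm\beta)/2$ is odd, say $2v+1$, and the other is even, say $2z$. Hence $2N-1=(2v+1)^2+2y^2+4z^2$, that is,
$$N=(v+1)^2+v^2+y^2+2z^2.$$
Put $(w_2,\dots,w_6)=(v+1,v,y,z,z)$.

In both cases $\sum w_i^2=Q(s)-T\leq 2d$. In particular $w=\sum w_i$ is congruent to $s+d$ modulo $2$. Define the integers
$$a=\frac{d+3s+w}{2},\qquad m_1=a-2s,\qquad m_i=s+w_i\quad(2\leq i\leq 6),$$
and let $D=a\ell-\sum m_iE_i$. Then $m_5=m_6$, and
$$D\cdot H=2a-3s-w=d,\qquad D^2=4as-9s^2-2sw-\sum w_i^2=Q(s)-\sum w_i^2=T.$$
Thus $D$ has the required degree and genus, and $D\cdot(E_2-E_3)=w_2-w_3$.

The lines of $S_{\overline K}$ have the classes $E_i$, $\ell-E_i-E_j$ and $2\ell-\sum_{j\neq i}E_j$. Their intersection numbers with $D$ are all of the form
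$$s\pm w_i,\qquad d-2s,\qquad \tfrac12\,(d-s\pm w_2\pm\dots\pm w_6).$$
We have $|w_i|\leq\sqrt{2d}$ and $s\leq(d+1)/3$. Moreover $2sd\geq Q(s)\geq T\geq 2g$, so $s\geq 3d^{9/10}$. The bound on $\mu(D)$ follows for large $d$.
\end{proof}

\section{Conditions imposed by closed points}\label{S:conditions}

Until further notice $K=\F_q$. Random sections and polynomials are always chosen uniformly and independently. The \emph{norm} of a closed point $P$ is $q^{\deg P}$, and the degree of a geometric point is that of the closed point below it.

\subsection{Values at a point}

\begin{lemma}\label{L:value}
Let $L$ be $n$-very ample on $X$. A random section of $L$ takes a prescribed value at a closed point $P$ with probability at most $q^{-\min(n,\deg P)}$. It has a prescribed restriction to a subscheme of positive dimension with probability at most $q^{-n}$.
\end{lemma}

\begin{proof}
The rank of the evaluation map at $P$ can be computed over $\overline\F_q$, where $P$ splits into $\deg P$ distinct points. It is therefore at least $\min(n,\deg P)$. A subscheme of positive dimension contains closed points of arbitrarily large degree.
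\end{proof}

The next lemma is the standard device of cutting down dimensions one at a time, as in the proof of \cite[Lemma~2.6]{Poonen}.

\begin{lemma}\label{L:cut}
Let $Y\subseteq\PP^N_{\F_q}$ be a closed subvariety of dimension at most $k$ and degree at most $\delta$, and let $Y^\circ\subseteq Y$ be open. Suppose that a random linear form vanishes at any given closed point of $Y^\circ$ with probability at most $\varepsilon$. Then $k+1$ random linear forms have a common zero on $Y^\circ$ with probability at most $(k+1)\delta\varepsilon$.
\end{lemma}

\begin{proof}
Choose the forms successively. By B\'ezout's theorem \cite[Example~12.3.1]{Fulton}, the common zero locus in $Y^\circ$ of those already chosen has at most $\delta$ irreducible components. Pick a closed point on each. With probability at least $1-\delta\varepsilon$ the next form vanishes at none of these points, and then it lowers the dimension of every component.
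\end{proof}

\subsection{First-order neighborhoods}

A closed point which avoids all divisors of small degree imposes independent conditions much earlier than Lemma~\ref{L:mu} guarantees. To see this we use the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. For nonzero $\F_q$-subspaces $V,W$ of a finite extension of $\F_q$, let $VW$ be the span of all products. The theorem states that
\begin{equation}\label{E:kneser}
\dim VW\geq\dim V+\dim W-\dim F,
\end{equation}
where $F$ is the subfield $\{x: xVW\subseteq VW\}$.

\begin{lemma}\label{L:kneser}
Let $c\geq 1$ and let $P\in S$ be a closed point of degree $r$ which lies on no member of $|cH|$ defined over $\F_q$. If $n\geq 4r/c+2c+1$, then $H^0(S,\OO_S(n))$ surjects onto the sections over the first-order neighborhood of $P$.
\end{lemma}

\begin{proof}
Work in a standard affine chart of $\PP^3$ containing $P$. Let $V\subseteq\F_q(P)$ be the image of the polynomials of degree at most $c$. It contains $1$ and generates the field $\F_q(P)$. By hypothesis, $\dim V=h^0(\OO_S(c))\geq c^2$.

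Suppose that $V^{j+1}\neq\F_q(P)$. Its stabilizer $F$ is a proper subfield, so it does not contain $V$, and hence $\dim VF\geq 2\dim F$. Applying \eqref{E:kneser} to $V^jF$ and $VF$ gives
$$\dim V^{j+1}\geq\dim V^j+\tfrac12\dim VF\geq\dim V^j+c^2/2.$$
So the polynomials of degree at most $m=c\lceil 2r/c^2\rceil$ surject onto $\F_q(P)$.

The ideal of $P$ is then generated by its elements of degree at most $m+1$, because these suffice to reduce any polynomial to one of degree at most $m$. Consequently the polynomials of degree at most $2m+1$ surject onto $\OO_{S,P}/\mathfrak m_P^2$. Finally, $2m+1\leq n$.
\end{proof}

\section{A sieve for smooth curves}\label{S:smooth}

\begin{theorem}\label{T:smooth}
For every $B\geq 10^{12}$ there is a number $d_1(B)$, independent of $q$, with the following property. Let $D$ be a divisor on $S$ defined over $\F_q$, of degree $d\geq d_1(B)$ and with $\mu(D)>2\lceil d^{9/10}\rceil$. Then $|D|$ contains a curve $C$ over $\F_q$ which has no closed point of norm at most $B$ and satisfies
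$$\#C(\F_{q^r})\leq q^{5r/4}\qquad\text{for all }r\geq 1.$$
\end{theorem}

In this section $n=\lceil d^{9/10}\rceil$, and $C_f$ is the zero scheme of a random section $f$ of $\OO_S(D)$. We assume that $d$ is large in terms of $B$. The symbol $o(1)$ refers to $d\to\infty$, uniformly in $q$ and $D$.

\subsection{Points of small norm}

Let $Z$ be the reduced union of the closed points of $S$ of norm at most $B$. It is empty if $q>B$. By \eqref{E:points}, both its length and $\#H^0(Z,\OO_Z)$ are therefore bounded in terms of $B$ alone. Fix a nowhere vanishing section of $\OO_S(D)|_Z$, and let $\mathcal E$ be the event that $f$ restricts to it. By Lemma~\ref{L:mu}, the probability of $\mathcal E$ is $1/\#H^0(Z,\OO_Z)$.

\subsection{Points of degree at most $n/4$}

\begin{lemma}\label{L:medium}
Conditioned on $\mathcal E$, the following holds with probability at least $9/10$: the scheme $C_f$ is singular at no point of degree at most $n/4$, and $\#C_f(\F_{q^r})\leq q^{5r/4}$ for all $r\leq n/4$.
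\end{lemma}

\begin{proof}
If $q^r\leq B$, then $C_f(\F_{q^r})$ is empty. Let $P\notin Z$ be a closed point of degree $r\leq n/4$. The union of $Z$ and the first-order neighborhood of $P$ has length at most $n+1$. So, conditioned on $\mathcal E$, the point $P$ lies on $C_f$ with probability $q^{-r}$ and is a singular point of it with probability $q^{-3r}$.

Now let $r\leq n/4$ and $q^r>B$. By \eqref{E:points}, a singular point of degree $r$ exists with probability at most $5q^{-r}$. The expected value of $\#C_f(\F_{q^r})$ is at most $\sum_{e\mid r}5q^{e}\leq 10q^r$. By Markov's inequality, the total probability of failure is at most
$$\sum_{r:\,q^r>B}\bigl(5q^{-r}+10q^{-r/4}\bigr)\leq\frac{15B^{-1/4}}{1-2^{-1/4}}<\frac1{10}.\qedhere$$
\end{proof}

\subsection{Points of larger degree}

\begin{lemma}\label{L:high}
Without any conditioning, the probability that $C_f$ is singular at some closed point of degree greater than $n/4$ is $o(1)$.
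\end{lemma}

\begin{proof}
There are five steps. After choosing coordinates, we treat $p\leq d^{2/3}$ by Poonen's decoupling of derivatives through $p$-th powers \cite[Lemma~2.6]{Poonen}. If $p$ is larger, there may be no nonconstant $p$-th power of small enough degree. The last three steps deal with this case.

\begin{step}
Charts.
\end{step}

The class $D-nH$ is $n$-very ample by Lemma~\ref{L:mu}, and its self-intersection is at most $d^2$ by the Hodge index theorem. Since $3d^2q^{-n/4}<1$, Lemmas~\ref{L:value} and~\ref{L:cut} provide three sections of $D-nH$ without a common zero of degree greater than $n/4$.

The points of degree greater than $n/4$ are therefore covered by at most $36$ open sets $W\subseteq S$ of the following kind. One of the three sections, say $\sigma$, and one coordinate of $\PP^3$, say $x_0$, vanish nowhere on $W$. Moreover, two of the affine coordinates $t_1,t_2,t_3$, say $t_1$ and $t_2$, have differentials which form a basis of $\Omega_W$. It suffices to work on one such $W$.

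Let $\partial_1,\partial_2$ be the derivations dual to $dt_1,dt_2$, and put $\tilde f=f/(\sigma x_0^n)$. The singular points of $C_f$ in $W$ are the common zeros of $\tilde f$, $\partial_1\tilde f$ and $\partial_2\tilde f$. The polar divisor of $\tilde f$ has degree at most $d$. The formula $\partial_1\tilde f=(d\tilde f\wedge dt_2)/(dt_1\wedge dt_2)$ and its analogue for $\partial_2$ show that each $\partial_i\tilde f$, if nonzero, has a divisor of zeros of degree at most $2d+15\leq 3d$. Recall also that two effective divisors of degree at most $3d$ without a common component meet in at most $9d^2$ geometric points.

\begin{step}
The case $p\leq d^{2/3}$.
\end{step}

Put $\nu=\lfloor(n-1)/p\rfloor\geq d^{1/5}$. We may draw $f$ as
$$f=f_0+\sigma x_0^n\,(t_1h_1^p+t_2h_2^p+h_0^p),$$
where $f_0$ is a random section of $\OO_S(D)$ and $h_0,h_1,h_2$ are random polynomials of degree at most $\nu$ in $t_1,t_2,t_3$. Then $\partial_i\tilde f=\partial_i\tilde f_0+h_i^p$ for $i=1,2$. On a reduced scheme $h_i^p$ determines $h_i$, so Lemma~\ref{L:value} applies to the following successive choices.

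Given $f_0$, the function $\partial_1\tilde f$ is zero for a proportion at most $q^{-\nu}$ of the $h_1$. If it is nonzero, $\partial_2\tilde f$ vanishes on a component of its zero locus in $W$ for a proportion at most $3dq^{-\nu}$ of the $h_2$. Otherwise the two derivatives have at most $9d^2$ common zeros in $W$, and these do not depend on $h_0$. At each one of degree greater than $n/4$, the function $\tilde f$ vanishes for a proportion at most $q^{-\min(\nu,n/4)}$ of the $h_0$. The total probability is $o(1)$.

\medskip

From now on $p>d^{2/3}$. Put $c=\lfloor\sqrt n/10\rfloor$ and $R=nc/10$. Call a prime divisor of $S$ over $\F_q$ \emph{small} if it is a component of a member of $|cH|$ defined over $\F_q$. Since $h^0(\OO_S(c))=3c(c+1)/2+1\leq n/50$, there are at most $3cq^{n/50}$ small divisors.

\begin{step}
Points on small divisors.
\end{step}

Let $\Gamma$ be small, with equation $\gamma\in H^0(S,\OO_S(\Gamma))$. It is geometrically reduced of degree at most $3c$, so it has at most $9c^2<n/4$ singular geometric points. Hence $d\gamma\neq 0$ at all its points of degree greater than $n/4$. By Lemma~\ref{L:mu}, the class $D-\Gamma$ is $n$-very ample.

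Draw $f=f_0+\gamma f_1$ with random sections $f_0$ of $D$ and $f_1$ of $D-\Gamma$. With probability at least $1-q^{-n}$ the restriction $f|_\Gamma=f_0|_\Gamma$ is nonzero, and then it has at most $D\cdot\Gamma\leq cd$ zeros. At such a zero $P$ of degree greater than $n/4$, the differential $df=df_0+f_1\,d\gamma$ vanishes for at most one value of $f_1(P)$. Summing over $\Gamma$ and using Lemma~\ref{L:value}, we obtain a probability of at most
$$3cq^{n/50}\bigl(q^{-n}+cd\,q^{-n/4}\bigr)=o(1).$$

\begin{step}
The remaining points of degree at most $R$.
\end{step}

Let $P$ have degree $r$ with $n/4<r\leq R$, and suppose that it lies on no small divisor. Then $4r/c+2c+1\leq n$, so Lemma~\ref{L:kneser} applies. After multiplying by a section of $D-nH$ which does not vanish at $P$, we see that $C_f$ is singular at $P$ with probability exactly $q^{-3r}$. By \eqref{E:points}, these points contribute at most $\sum_{r>n/4}5q^{-r}=o(1)$.

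\begin{step}
The remaining points of degree greater than $R$.
\end{step}

Return to the chart $W$, and draw
$$f=f_0+\sigma x_0^n\,(a_1t_1+b_1t_2+b_2t_2^2+b_3t_2^3+a_0)$$
with random $a_i,b_i\in\F_q$. Given $f_0$, the function $\partial_1\tilde f=\partial_1\tilde f_0+a_1$ is zero for at most one $a_1$. Suppose that it is nonzero, and consider those components of its divisor of zeros which meet $W$ and are not small. No nonzero polynomial of degree at most two in $t_2$ vanishes on such a component. Since $p>3$, the function
$$\partial_2\tilde f=\partial_2\tilde f_0+b_1+2b_2t_2+3b_3t_2^2$$
thus vanishes on one of them with probability at most $3dq^{-3}$.

Otherwise the two derivatives have at most $9d^2$ common geometric zeros in $W$ outside the small divisors. These form at most $9d^2/R$ closed points of degree greater than $R$, and they do not depend on $a_0$. At each of them $\tilde f$ vanishes for at most one $a_0$. As $q>d^{2/3}$ and $R\gg d^{27/20}$, the total probability is at most
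$$\frac1q+\frac{3d}{q^3}+\frac{9d^2}{Rq}=O(d^{-1/60}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
The probability of $\mathcal E$ is bounded below in terms of $B$. By Lemmas~\ref{L:medium} and~\ref{L:high}, some $f$ in $\mathcal E$ defines a smooth divisor $C$ with $\#C(\F_{q^r})\leq q^{5r/4}$ for $r\leq n/4$. It is geometrically connected because $D$ is ample. Its genus is at most $d^2$, so for $r>n/4$ Weil's bound gives $\#C(\F_{q^r})\leq 4d^2q^r\leq q^{5r/4}$.
\end{proof}

\section{A sieve for embeddings}\label{S:embed}

\begin{theorem}\label{T:embed}
For every $M\geq 1$ there is a number $d_2(M)$, independent of $q$, with the following property. Let $C$ be a curve over $\F_q$ which admits a closed immersion into $\PP^3_{\F_q}$ and satisfies
$$\#C(\F_{q^r})\leq Mq^{5r/4}\qquad\text{for all }r\geq 1.$$
Let $L$ be an $n$-very ample line bundle on $C$ of degree $d\geq d_2(M)$, where $n\geq(\log d)^2$. Then there are four sections of $L$ which generate $L$ and define a closed immersion $C\hookrightarrow\PP^3_{\F_q}$.
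\end{theorem}

Let $\mathbf s=(s_0,\dots,s_3)$ be four random sections of $L$. For geometric points $P,Q$ of $C$, possibly equal, call the divisor $P+Q$ \emph{bad} if the $s_i$ do not span the two-dimensional space of sections of $L$ over $P+Q$. We have to find $\mathbf s$ without bad divisors. Note that $2P$ is bad if $\mathbf s(P)=0$. Fix $B=(10^3M^2)^4$ and assume that $d$ is large in terms of $M$.

\subsection{Points of small norm}

Let $Z$ be the sum of the divisors $2P$ over all closed points $P$ of norm at most $B$. As before, its length and $\#H^0(Z,\OO_Z)$ are bounded in terms of $M$. Let $\iota\colon C\hookrightarrow\PP^3$ be a closed immersion, and choose an isomorphism $L|_Z\cong\iota^*\OO(1)|_Z$. Let $\mathcal E$ be the event that $\mathbf s$ agrees on $Z$ with the four coordinates of $\iota$. Its probability is bounded below in terms of $M$. On $\mathcal E$, no divisor supported on $Z$ is bad.

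\subsection{Pairs of points of degree at most $n/4$}

\begin{lemma}\label{L:pairs}
Conditioned on $\mathcal E$, the probability that there is a bad divisor $P+Q$ with $\deg P,\deg Q\leq n/4$ is at most $1/10$.
\end{lemma}

\begin{proof}
We may assume that $r=\deg P\geq\deg Q$ and $q^r>B$. The union of $Z$ with all conjugates of $P+Q$ has length at most $n+1$. So the restriction of $\mathbf s$ to the part of this union outside $Z$ remains uniformly distributed after conditioning. There are at most $Mq^{5r/4}$ choices for $P$, and we distinguish three cases. In the last two we may assume that $\mathbf s(P)$ and $\mathbf s(Q)$ are nonzero, since the contrary is accounted for by the first.

\emph{Case $P=Q$.} The divisor $2P$ is bad if a random $2\times4$ matrix over $\F_{q^r}$ has rank at most one. This has probability at most $(q^r+1)q^{-4r}\leq 2q^{-3r}$.

\emph{Case of non-conjugate points.} The vector $\mathbf s(P)\in\F_{q^r}^4$ is independent of $\mathbf s(Q)$, and at most $q^r$ of its values are proportional to $\mathbf s(Q)$. So the probability is at most $q^{-3r}$. There are at most $\sum_{e\leq r}Mq^{5e/4}\leq 2Mq^{5r/4}$ choices for $Q$.

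\emph{Case of distinct conjugate points.} If $P+Q$ is bad for some conjugate $Q\neq P$, then the point $[\mathbf s(P)]\in\PP^3(\F_{q^r})$ is defined over a proper subfield. There are at most $\sum_{e\leq r/2}2q^{3e}\leq 4q^{3r/2}$ such points, so this has probability at most $4q^{-3r/2}$.

Altogether the probability is at most
$$\sum_{r:\,q^r>B}\bigl(2Mq^{-7r/4}+2M^2q^{-r/2}+4Mq^{-r/4}\bigr)\leq\frac{8M^2B^{-1/4}}{1-2^{-1/4}}<\frac1{10}.\qedhere$$
\end{proof}

\subsection{The rest of the secant variety}

Embed $C$ by the complete linear system $|L|$, so that the $s_i$ become linear forms. Let $Y$ be the union of the lines spanned by the divisors $P+Q$. This secant variety has dimension at most $3$. Its degree is at most $d^2$, since it is the closure of a linear projection of the join of two disjoint copies of $C$ lying in complementary subspaces. A divisor $P+Q$ is bad if and only if the $s_i$ have a common zero on its line.

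Let $Y^\circ\subseteq Y$ be the complement of the finitely many lines with $\deg P,\deg Q\leq n/4$. It is an open subset defined over $\F_q$.

\begin{lemma}\label{L:secant}
Without any conditioning, the $s_i$ have a common zero on $Y^\circ$ with probability at most $4d^2q^{-n/8}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:cut}, it suffices to show that the conjugates of any geometric point $y\in Y^\circ$ include $m=\lceil n/8\rceil$ linearly independent points.

Let $\zeta$ be a minimal effective divisor of degree at most two whose span contains $y$. Then $y$ is given by a linear functional on $H^0(\zeta,L|_\zeta)$ which has a nonzero component at each point of the support. Since $y\in Y^\circ$, one of these points, say $P$, has degree greater than $n/4$.

As $2(m-1)<n/4$, we can successively choose Galois automorphisms $\tau_1,\dots,\tau_m$ such that $\tau_iP$ lies on none of $\tau_1\zeta,\dots,\tau_{i-1}\zeta$. View $\tau_1y,\dots,\tau_my$ as functionals on the sections of $L$ over the union of the $\tau_i\zeta$. They are independent, because $\tau_iy$ is the first of them with a nonzero component at $\tau_iP$. The union has length at most $2m\leq n+1$, so they remain independent on the global sections of $L$.
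\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:embed}]
Since $n\geq(\log d)^2$, the bound of Lemma~\ref{L:secant} tends to zero with $d$, uniformly in $q$. The probability of $\mathcal E$ is bounded below in terms of $M$. By Lemmas~\ref{L:pairs} and~\ref{L:secant}, some $\mathbf s$ in $\mathcal E$ therefore has no common zero on $Y$, and so no bad divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Cases (a) and (b) are covered by Lemma~\ref{L:quadric}, so let $0\leq g\leq d(d-3)/6+1$. Suppose first that $K=\F_q$. We use Theorem~\ref{T:smooth} with $B=10^{12}$. Fix a large absolute constant $g_0$, and then take $d_0$ large in terms of $g_0$.

\emph{The range $g\geq 3d^{19/10}$.} Apply Theorem~\ref{T:smooth} to the divisor given by Lemma~\ref{L:classes}.

\emph{The range $g_0\leq g<3d^{19/10}$.} Put $t=\lfloor d/(3\sqrt g)\rfloor$, so that $t\geq d^{1/20}/6$. Let $e$ be an integer nearest to $d/t$. Then
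$$3\sqrt g-1\leq e\leq 4\sqrt g\qquad\text{and}\qquad d=te+j\quad\text{with }|j|\leq t/2.$$
If $g_0$ is large enough, then $e$ is large, $3e^{19/10}\leq g$ and $2g-2+e<\lfloor e^2/3\rfloor$. Lemma~\ref{L:classes} and Theorem~\ref{T:smooth} yield a curve $C\subseteq S$ of degree $e$ and genus $g$ with
$$C\cdot(E_2-E_3)=1\qquad\text{and}\qquad\#C(\F_{q^r})\leq q^{5r/4}\quad\text{for all }r\geq 1.$$
Consider the divisor $A=tH+j(E_2-E_3)$, which is defined over $K$. The bundle $L=\OO_S(A)|_C$ has degree $te+j=d$. The class $E_2-E_3$ has intersection number $0$ or $\pm1$ with every line, so $\mu(A)\geq t/2$. By Lemma~\ref{L:mu}, the bundle $L$ is $n$-very ample for $n=\lceil t/2\rceil-1\geq(\log d)^2$. Now Theorem~\ref{T:embed} with $M=1$ embeds $C$ into $\PP^3_K$ with degree $d$.

\emph{The range $g<g_0$.} Let $C$ be the curve of bidegree $(2,g+1)$ from Lemma~\ref{L:quadric}, let $P$ be a rational point of it, and put $L=\OO_C(dP)$. By Riemann--Roch, $L$ is $(d-2g)$-very ample. By Weil's bound, Theorem~\ref{T:embed} applies with $M=2g_0$.

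For $K=\mathbb Q$ we use the same divisors and line bundles. Bertini's theorem replaces Theorem~\ref{T:smooth}. Theorem~\ref{T:embed} is replaced by the fact that four general linear forms have no common zero on the secant variety.
\end{proof}

\section{Applications}\label{S:applications}

\subsection{Space curves without points of small degree}

\begin{corollary}
Fix a finite field $\F_q$ and an integer $r\geq 1$. There is a number $g_1$ such that, whenever $g_1\leq g\leq d(d-3)/6+1$, some curve of degree $d$ and genus $g$ in $\PP^3_{\F_q}$ has no closed point of degree at most $r$.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{T:main}, now using Theorem~\ref{T:smooth} with $B=\max(10^{12},q^r)$. The constants $g_0$ and $d_0$ then depend on $B$. If $g_1$ is large enough, the hypothesis forces $g\geq g_0$ and $d\geq d_0$. So the curve obtained is isomorphic to one given by Theorem~\ref{T:smooth}.
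\end{proof}

\subsection{Embeddings of a given curve}

\begin{corollary}
For every $g\geq 0$ there is a number $d_3(g)$ with the following property. Let $C$ be a curve of genus $g$ over any finite field $\F_q$ which admits a closed immersion into $\PP^3_{\F_q}$. Then every line bundle on $C$ of degree at least $d_3(g)$ is the pull-back of $\OO(1)$ under such an immersion.
\end{corollary}

\begin{proof}
A line bundle of degree $d$ is $(d-2g)$-very ample. Apply Theorem~\ref{T:embed} with $M=2g+2$, which is allowed by Weil's bound.
\end{proof}

\end{document}
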